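\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ox}{\otimes}
\newcommand{\lox}{\otimes^{\mathbb{L}}}
\newcommand{\lquot}{/^{\mathbb{L}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\demfpdg}[1]{\mathscr{H}^d_{\mathrm{fp}}(#1)}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pvd}{pvd}
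\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{A Converse to the Higher Koenig--Zhu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki proved that the DG-quotient of a stable DG-category by a $(d+1)$-cluster tilting subcategory is an abelian $d$-truncated DG-category with enough projectives and injectives. We add to this conclusion a Poincar\'e duality of dimension $d+2$, valid in a range of degrees, and we prove the converse of the strengthened theorem. Over a perfect field, a locally bounded abelian $d$-truncated DG-category is such a quotient if and only if it has a duality of this kind given by a trace. We also classify all ambient categories with a given quotient, by an invertible bimodule and a Hochschild homology class. These results hold for every $d\geq 1$, with no Calabi--Yau, Gorenstein or periodicity assumption. The converse can fail over imperfect fields and over the integers. As an application, we characterize the truncations of Calabi--Yau DG-algebras in characteristic zero.
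\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The ideal quotient of a triangulated category by a $2$-cluster tilting subcategory is abelian, and it is Gorenstein of dimension at most one \cite{KZ,KR}. Mochizuki \cite{Moc} extended the first statement to all dimensions. If $\scrC$ is a $(d+1)$-cluster tilting subcategory of a stable DG-category $\scrT$, then $\scrT\lquot\scrC$ is an abelian $d$-truncated DG-category with enough projectives and injectives. It is the $d$-extended module category $\demfpdg{\Lambda}$ over its DG-category of projectives $\Lambda=\tau^{>-d}\scrC$. The construction has since been extended to hearts of higher cotorsion pairs \cite{MNO} and to $d$-rigid objects \cite{LZ}.

These results leave two questions open. Which abelian $d$-truncated DG-categories are of the form $\scrT\lquot\scrC$? What has to be added to the quotient in order to recover $\scrT$? The Gorenstein property is of no help here, since it fails for every $d\geq2$, even at the DG level (Example~\ref{ex:quantum}).

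In this paper, we answer both questions for locally bounded categories over a perfect field. We begin with a replacement for the Gorenstein property, which holds in the full generality of \cite{Moc}.

\begin{theorem}[$=$ Theorem~\ref{thm:duality}]
Let $\scrT$ be an essentially small, locally $K$-projective stable DG-category, let $\scrC$ be a $(d+1)$-cluster tilting DG-subcategory, and put $\Lambda=\tau^{>-d}\scrC$. There are an exact duality $X\mapsto X^*$ from $\md H^0\Lambda$ to $\md (H^0\Lambda)\op$ and natural maps
$$\Ext^i_\Lambda(X,Y)\to\Tor^\Lambda_{d+2-i}(Y,X^*)$$
which are surjective for $i=1$, bijective for $2\leq i\leq d$, and injective for $i=d+1$.
\end{theorem}

This is a short consequence of work of Tomonaga \cite{Tom}. Our main result says that such a duality is the only restriction on the quotient. We assume that $\Lambda$ is \emph{locally bounded} (Definition~\ref{def:lb}). This allows infinitely many indecomposable projectives, and it covers every Hom-finite abelian $d$-truncated DG-category with a projective generator.

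\begin{theorem}[$=$ Theorem~\ref{thm:realization}]
\label{intro:realization}
Let $k$ be a perfect field and $\Lambda$ a locally bounded $d$-truncated DG-category. The following conditions are equivalent.
\begin{enumerate}
\item $\demfpdg{\Lambda}$ is quasi-equivalent to the DG-quotient of a stable DG-category by a $(d+1)$-cluster tilting DG-subcategory.
\item There are an autoequivalence $\sigma$ of $\md H^0\Lambda$ and natural traces $\Ext^{d+2}_\Lambda(X,\sigma X)\to k$ such that, for simple $X$ and $Y$, the pairings
$$\Ext^{d+2-i}_\Lambda(Y,\sigma X)\times\Ext^i_\Lambda(X,Y)\to k$$
are non-degenerate in each variable whose degree lies between $2$ and $d+1$.
\item The Yoneda category of the simple $\Lambda$-modules has a functor to a graded Frobenius category of degree $d+2$ on the same objects, which is bijective in degrees $\leq d$ and injective in degree $d+1$.
\end{enumerate}
\end{theorem}

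Condition (3) involves only the ordinary Yoneda product in degrees at most $d+2$. To describe all realizations, we refine the trace. An \emph{orientation} of $\Lambda$ consists of an invertible $H^0\Lambda$-bimodule $\theta$ and a class $\mu\in\HH_{d+2}(\Lambda,\theta)$ whose trace satisfies (2). When $\Lambda$ has infinitely many objects, locally finite chains are used. Every cluster tilting quotient has a canonical orientation.

\begin{theorem}[$=$ Theorem~\ref{thm:classification}]
\label{intro:classification}
Let $k$ be a perfect field. Passing to the oriented DG-quotient is a bijection between
\begin{enumerate}
\item quasi-equivalence classes of pairs $(\scrT,\scrC)$, where $\scrT$ is stable, $H^0\scrT$ is idempotent complete, and $\scrC$ is a locally bounded $(d+1)$-cluster tilting DG-subcategory;
\item isomorphism classes of triples $(\Lambda,\theta,\mu)$, where $\Lambda$ is a locally bounded $d$-truncated DG-category and $(\theta,\mu)$ is an orientation.
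\end{enumerate}
\end{theorem}

We also characterize the quotients of Amiot--Guo's generalized cluster categories \cite{Ami,Guo} attached to left Calabi--Yau structures in characteristic zero (Theorem~\ref{thm:CY}).

The orientation cannot be omitted from Theorem~\ref{intro:classification}, by Example~\ref{ex:quantum}. Theorem~\ref{intro:realization} is false over a general base ring, and even over a general field, by Example~\ref{ex:imperfect}. We do not obtain a criterion for categories that are not locally bounded.

The closest earlier results are the following. Jasso and Muro \cite{JM} classify the pairs with $\scrC=\add M$ and $M[d+1]\cong M$ in the Hom-finite case over a perfect field. There $\Lambda$ is an ordinary self-injective algebra. Tomonaga \cite{Tom} and Hanihara \cite{Han} reconstruct $\scrT$ from the whole connective DG-category $\scrC$, and Tomonaga characterizes the $\scrC$ that occur. We use these theorems. The quotient, however, sees only $d$ cohomological degrees of $\scrC$, and our task is to construct and to compare the infinitely many remaining ones. The form of Theorem~\ref{intro:classification} is borrowed from the fundamental triples of Poincar\'e duality complexes, due to Hendriks, Turaev, and Baues--Bleile \cite{Hen,Tur,BB}. Attaching cells along projective modules is an idea of Wall \cite{Wal}.

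\section{Preliminaries}

We fix $d\geq1$ and put $n:=d+2$. Modules are right modules. Connective DG-categories are taken to be concentrated in non-positive degrees. We use lower indices $X_j:=X^{-j}$ and $H_j:=H^{-j}$, and denote differentials by $\partial$. For a connective $\Gamma$, we take $\tau^{>-d}\Gamma$ to be $\Gamma/(\Gamma_{\geq d}+\partial\Gamma_d)$.

\subsection{Cluster tilting DG-subcategories}

In this subsection, $k$ is a commutative ring. A \emph{cluster tilting pair} $(\scrT,\scrC)$ consists of an essentially small, locally $K$-projective stable DG-category and a $(d+1)$-cluster tilting DG-subcategory. We write $\calT$ and $\calC$ for their homotopy categories. Recall that stable DG-categories are the connective covers of pretriangulated ones. The DG-category $\demfpdg{\Lambda}$ consists of the finitely presented DG-modules with cohomology in degrees $1-d,\dots,0$; see \cite[Definition~2.16]{Moc}.

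\begin{fact}[{\cite[Theorems~0.1 and 2.20]{Moc}}]
\label{fact:Moc}
For a cluster tilting pair, put $\Lambda=\tau^{>-d}\scrC$. The functor $T\mapsto\tau^{>-d}\scrT(*[-d],T)|_{\scrC}$ induces a quasi-equivalence $\scrT\lquot\scrC\simeq\demfpdg{\Lambda}$. This is an abelian $d$-truncated DG-category. Its projectives form $\add\Lambda$, and its injectives form the additive closure of the image of $\scrC[d]$.
\end{fact}

\begin{fact}[{\cite[Theorem~2.5 and \S3]{Tom}}]
\label{fact:Tom}
The assignment $(\scrT,\scrC)\mapsto\scrC$ is a bijection, up to quasi-equivalence, from cluster tilting pairs with $\calT$ idempotent complete to additive connective DG-categories $\scrC$ with $\calC$ idempotent complete which satisfy the following conditions on both sides.
\begin{enumerate}
\item $\calC$ is coherent, and every cohomology of a representable $\scrC$-module is finitely presented.
\item Every finitely presented $\calC$-module lies in $\calC*\calC[1]*\cdots*\calC[n]\subset\calD(\scrC)$.
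\item $X\mapsto X^*:=\RHom_{\scrC}(X,\scrC)[n]$ is a duality from $\md\calC$ to $\md\calC\op$.
\end{enumerate}
\end{fact}

\begin{remark}
\label{rem:idem}
The idempotent completion of a cluster tilting pair is again one. Indeed, rigidity and functorial finiteness pass to summands, and maximality follows from $\calT=\calC*\cdots*\calC[d]=\calC[-d]*\cdots*\calC$. Completion does not change $\demfpdg{\Lambda}$. We therefore assume from now on that $\calT$ is idempotent complete.
\end{remark}

\begin{lemma}
\label{lem:compare}
Let $\Gamma$ be a connective DG-category and $\Lambda=\tau^{>-d}\Gamma$. Let $X,Y$ be right $H^0\Gamma$-modules and $Z$ a left one. The maps
$$\Ext^i_\Lambda(X,Y)\to\Ext^i_\Gamma(X,Y),\qquad \Tor_i^\Gamma(X,Z)\to\Tor_i^\Lambda(X,Z)$$
are bijective for $i\leq d$. For $i=d+1$, the first is injective and the second is surjective.
\end{lemma}
\begin{proof}
Both maps are induced by the counit $X\lox_\Gamma\Lambda\to X$. Over $\Gamma$, the unit is a section of the counit. The cocone of the counit is therefore isomorphic over $\Gamma$ to the cone $X\lox_\Gamma(\tau^{\leq-d}\Gamma)[1]$ of the unit, so it lies in $\calD^{\leq-d-1}(\Lambda)$. The long exact sequences give the assertion.
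\end{proof}

\subsection{Locally bounded DG-categories}

For the rest of this section, $k$ is a perfect field and $D=\Hom_k(-,k)$. We regard a category with object set $I$ as an algebra with orthogonal idempotents $e_a$ $(a\in I)$, and we put $kI=\bigoplus_a ke_a$.

\begin{definition}
\label{def:lb}
A $k$-category $A$ is \emph{locally bounded} if its objects are pairwise non-isomorphic and have local endomorphism algebras, and all $e_aA$ and $Ae_a$ are finite-dimensional. A connective DG-category $\Gamma$ is \emph{locally bounded} if $H^0\Gamma$ is so and all $e_aH_j\Gamma$ and $(H_j\Gamma)e_a$ are finite-dimensional. In this case we also call $\add\Gamma$ locally bounded.
\end{definition}

We fix a locally bounded $A$. All $A$-modules and $A$-bimodules have projective covers, and $\md A$ consists of the finite-dimensional modules. Let $S_a$ be the simple top of $e_aA$. A \emph{DG-category over $A$} is a connective DG-category $\Gamma$ with object set $I$ and an identification $H^0\Gamma=A$. DG-functors between such categories are required to induce the identity of $A$. The \emph{Yoneda category} $E(\Gamma)$ is given by
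$$E^i(\Gamma)(a,b):=\Ext^i_\Gamma(S_a,S_b).$$
Its parts $E^0$ and $E^1$ are computed in $\md A$. We write $\pvd\Gamma$ for the thick subcategory of $\calD(\Gamma)$ generated by the $S_a$.

\begin{remark}
\label{rem:minimal}
Let $X\in\calD^{\leq0}(\Gamma)$. A projective cover of $H^0X$ lifts to a map $P\to X$ from a direct sum of representables. Its cocone $X'$ lies in $\calD^{\leq0}(\Gamma)$, and
$$\Hom(P,S_b)=\Hom(X,S_b),\qquad\Ext^i(X',S_b)=\Ext^{i+1}(X,S_b)\quad(i\geq0).$$
Iterating gives the minimal resolution of $X$. If $\Gamma$ is locally bounded, minimal resolutions of left and right simples show that each $E^i(\Gamma)e_a$ and $e_aE^i(\Gamma)$ is finite-dimensional.

We also use Nakayama's lemma: a bounded above DG-module is zero if its Ext groups into all simples vanish, or if its Tor groups with all simples vanish. This follows by looking at the top cohomology.
\end{remark}

\begin{lemma}
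\label{lem:whitehead}
A DG-functor $f\colon\Gamma\to\Gamma'$ over $A$ is a quasi-equivalence if $f^*\colon E(\Gamma')\to E(\Gamma)$ is bijective.
\end{lemma}
\begin{proof}
By Nakayama's lemma, each counit $S_a\lox_\Gamma\Gamma'\to S_a$ is invertible. Hence so is the unit, that is, $S_a\lox_\Gamma\Cone f=0$ for all $a$. Thus $\Cone f=0$.
\end{proof}

\begin{definition}
A non-negatively graded $k$-category $F$ with object set $I$ is \emph{Frobenius of degree $n$} if all $e_aF$ and $Fe_a$ are finite-dimensional, and there are a permutation $\sigma$ of $I$ and linear forms $t_a\colon F^n(a,\sigma a)\to k$ such that all pairings
$$F^{n-i}(b,\sigma a)\times F^i(a,b)\to k,\qquad(y,x)\mapsto t_a(yx)$$
are perfect. We call a DG-category $\Gamma$ over $A$ \emph{regular} if $\add\Gamma$ satisfies the conditions of Fact~\ref{fact:Tom}.
\end{definition}

A regular DG-category is locally bounded, by condition (1) of Fact~\ref{fact:Tom}. For finite $I$, the next proposition is Tomonaga's Yoneda--Frobenius criterion \cite{Tom}.

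\begin{proposition}
\label{prop:frobenius}
A DG-category $\Gamma$ over $A$ is regular if and only if $E(\Gamma)$ is Frobenius of degree $n$. In this case $\sigma X:=D(X^*)$ defines an autoequivalence of $\md A$, and there are natural isomorphisms
\begin{equation}
\label{eq:serre}
D\Hom_{\calD(\Gamma)}(X,Y)\cong\Hom_{\calD(\Gamma)}(Y,\sigma X[n])\qquad(X\in\md A,\ Y\in\calD(\Gamma)).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma$ be regular. Since $X$ is perfect, we have $\RHom(X,Y)=Y\lox_\Gamma X^*[-n]$, which gives \eqref{eq:serre}. By Yoneda's lemma, \eqref{eq:serre} is given by composition followed by a linear form on $\Ext^n(X,\sigma X)$. As the $S_a$ are perfect and are permuted by $\sigma$, the category $E(\Gamma)$ is Frobenius.

Conversely, let $E(\Gamma)$ be Frobenius. The minimal resolution of $S_a$ is finitely generated and has length at most $n$. This gives condition (2) of Fact~\ref{fact:Tom} and shows that all objects of $\pvd\Gamma$ are perfect. If $e_bH_j\Gamma$ is finite-dimensional for $j<m$, then $\tau^{\leq-m}e_b\Gamma$ is perfect, so its top cohomology $e_bH_m\Gamma$ is finite-dimensional. By induction we get condition (1).

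The form $t_a$ defines a morphism of cohomological functors
$$\Hom(Y,S_{\sigma a}[n])\to D\Hom(S_a,Y).$$
It is bijective on shifts of simples, hence on $\pvd\Gamma$. For $Y=e_b\Gamma[i]$, neither side changes if we replace $Y$ by $\tau^{>-m}Y$ with $m\gg0$. Hence $S_a^*$ is a finite-dimensional module in degree $0$. The same arguments apply to $\Gamma\op$, because $D$ identifies $E(\Gamma\op)$ with $E(\Gamma)\op$. Biduality for perfect modules now gives condition (3).
\end{proof}

\subsection{Cellular complexes}

A DG-category over $A$ is \emph{semi-free} if its underlying graded category is a tensor algebra $R=T_{kI}(V)$ on a $kI$-bimodule $V=\bigoplus_{j\geq0}V_j$. From here on, degrees of generators and of elements of $R$ are lower degrees. Every DG-category over $A$ has a semi-free model. We abbreviate the free bimodule $A\ox_{kI}V\ox_{kI}A$ to $AVA$, and we let $\delta\colon R\to AVA$ be the derivation with $\delta(v)=1\ox v\ox1$.

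The \emph{cellular complex} $C(R)$ has terms
$$C_0(R)=A\ox_{kI}A,\qquad C_{j+1}(R)=AV_jA.$$
Its differential sends $v\in V_j$ to $\delta(\partial v)$ for $j\geq1$, and to $v\ox1-1\ox v$ for $j=0$. It is obtained from the standard bimodule resolution of $R$ by tensoring with $A$ on both sides, so it represents $A\lox_RA$. A DG-functor $f$ acts on it by $v\mapsto\delta f(v)$. If $R$ is a model of $\Gamma$, then for $A$-bimodules $N$ and $A$-modules $X,Y$ we have
$$\HH^i(\Gamma,N)=H^i\Hom_{A^e}(C(R),N),\qquad\Ext^i_\Gamma(X,Y)=\HH^i(\Gamma,\Hom_k(X,Y)).$$
The complex $C(R)$ is the direct sum of a contractible complex and a complex $P(\Gamma)$ with radical differential.

Call a bimodule $N$ \emph{pointwise finite} if all $e_aNe_b$ are finite-dimensional. Since $k$ is perfect, $S_{ab}:=\Hom_k(S_a,S_b)$ is the semisimple top of $Ae_a\ox_ke_bA$, and all $E^0$-bimodules are semisimple. Put
$$\overline N:=\bigoplus_{a,b}\Hom_{A^e}(N,S_{ab}),\qquad\text{so that}\qquad\overline{P_i(\Gamma)}=E^i(\Gamma).$$
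This functor is a duality from pointwise finite semisimple $A$-bimodules to pointwise finite $E^0$-bimodules. Thus every pointwise finite $E^0$-bimodule is $\overline Q$ for a pointwise finite projective $Q$. For pointwise finite $N$, every bimodule map $\overline N\to\overline Q$ is induced by a map $Q\to N$.

On pointwise finite projective bimodules, $Q^\vee:=\bigoplus_{a,b}\Hom_{A^e}(Q,Ae_a\ox_ke_bA)$ is a duality, and
$$\Hom_{A^e}(Q,N)=N\ox_{A^e}Q^\vee\qquad\text{for finite-dimensional }N.$$
Both facts hold because the indecomposable summands of $Q$ are finite-dimensional, and only finitely many of them map non-trivially to a given finite-dimensional bimodule.

\subsection{Traces and orientations}

Let $\Gamma$ be a DG-category over $A$ such that each $P_i(\Gamma)$ is pointwise finite. This holds if $\Gamma$ is locally bounded.

\begin{definition}
A \emph{trace} on $\Gamma$ consists of a $k$-linear autoequivalence $\sigma$ of $\md A$ and linear forms $t_X\colon\Ext^n_\Gamma(X,\sigma X)\to k$ such that $t_X(xf)=t_Y(\sigma(f)x)$ for all $f\colon X\to Y$ and $x\in\Ext^n_\Gamma(Y,\sigma X)$. It gives pairings
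\begin{equation}
\label{eq:pairing}
\Ext^{n-i}_\Gamma(Y,\sigma X)\times\Ext^i_\Gamma(X,Y)\to k,\qquad(y,x)\mapsto t_X(yx).
\end{equation}
A trace on a $d$-truncated DG-category is \emph{non-degenerate} if, for simple $X$ and $Y$, no non-zero element of degree between $2$ and $d+1$, in either variable, lies in the kernel of \eqref{eq:pairing}.
\end{definition}

For a bimodule $\theta$, put
$$\HH^{\mathrm{lf}}_n(\Gamma,\theta):=H_n\Hom_{A^e}(P(\Gamma)^\vee,\theta).$$
This is covariant in $\Gamma$, and it is the usual Hochschild homology if $I$ is finite. Its elements are homotopy classes of chain maps $\mu\colon P(\Gamma)^\vee\to\theta[-n]$. Suppose that $\theta$ is invertible, and let $\sigma$ be the inverse of $-\ox_A\theta$. Tensoring $\mu$ with $\Hom_k(X,Y)$ gives natural maps
\begin{equation}
\label{eq:eval}
\Ext^n_\Gamma(X,Y)\to Y\ox_A\theta\ox_ADX=D\Hom_A(Y,\sigma X)\qquad(X,Y\in\md A).
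\end{equation}
Evaluating at $\id_{\sigma X}$, we obtain the \emph{trace of $\mu$}.

\begin{definition}
An \emph{orientation} of a locally bounded $d$-truncated DG-category $\Lambda$ over $A$ is a pair $(\theta,\mu)$, where $\theta$ is an invertible bimodule and $\mu\in\HH_n^{\mathrm{lf}}(\Lambda,\theta)$ has non-degenerate trace. Two triples $(\Lambda,\theta,\mu)$ are \emph{isomorphic} if they correspond under a zigzag of quasi-equivalences and an isomorphism of bimodules.
\end{definition}

If $P_i(\Gamma)=0$ for $i>n$, we put $\theta_\Gamma:=H^n(P(\Gamma)^\vee)$. The \emph{fundamental class} $[\Gamma]\in\HH_n^{\mathrm{lf}}(\Gamma,\theta_\Gamma)$ is the projection $P(\Gamma)^\vee\to\theta_\Gamma[-n]$. By right exactness, it induces isomorphisms
\begin{equation}
\label{eq:top}
\HH^n(\Gamma,N)\cong N\ox_{A^e}\theta_\Gamma\qquad\text{for finite-dimensional }N.
\end{equation}

\begin{proposition}
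\label{prop:canonical}
Let $\Gamma$ be regular and let $p\colon\Gamma\to\Lambda=\tau^{>-d}\Gamma$ be the projection. Then $(\theta_\Gamma,p_*[\Gamma])$ is an orientation of $\Lambda$. We call it the \emph{canonical orientation}.
\end{proposition}
\begin{proof}
The functor $-\ox_A\theta_\Gamma$ preserves $\md A$, since $\theta_\Gamma$ is a quotient of $P_n(\Gamma)^\vee$ and $E^n(\Gamma)$ has finite-dimensional rows and columns. By \eqref{eq:top} and \eqref{eq:serre}, we have
$$\Hom_A(Y\ox_A\theta_\Gamma,X)\cong D\Ext^n_\Gamma(X,Y)\cong\Hom_A(Y,\sigma X).$$
Thus $-\ox_A\theta_\Gamma$ is left adjoint to the autoequivalence $\sigma$, and $\theta_\Gamma$ is invertible. Under this adjunction, the trace of $[\Gamma]$ is the one that defines \eqref{eq:serre}, so all its pairings are perfect. By Lemma~\ref{lem:compare}, a non-zero element of $E^i(\Lambda)$ with $2\leq i\leq d+1$ remains non-zero in $E^i(\Gamma)$. It pairs non-trivially, on either side, with an element of degree $n-i\leq d$. Such an element comes from $E(\Lambda)$ by the same lemma.
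\end{proof}

\section{Main results}

\subsection{Duality in the quotient}

In this subsection, $k$ is an arbitrary commutative ring.

\begin{theorem}
\label{thm:duality}
Let $(\scrT,\scrC)$ be a cluster tilting pair and $\Lambda=\tau^{>-d}\scrC$. Let $(-)^*$ be the duality of Fact~\ref{fact:Tom}. For $X\in\md\calC$ and $Y\in\Mod\calC$, there are natural maps
$$\Ext^i_\Lambda(X,Y)\to\Tor^\Lambda_{n-i}(Y,X^*)$$
which are surjective for $i=1$, bijective for $2\leq i\leq d$, and injective for $i=d+1$.
\end{theorem}
\begin{proof}
Since $X$ is perfect over $\scrC$, we can form the composition
$$\Ext^i_\Lambda(X,Y)\to\Ext^i_{\scrC}(X,Y)\cong\Tor^{\scrC}_{n-i}(Y,X^*)\to\Tor^\Lambda_{n-i}(Y,X^*).$$
Apply Lemma~\ref{lem:compare} to the two outer maps.
\end{proof}

\begin{remark}
For $d=1$ and projective $Y$, the theorem gives $\Ext^2_\Lambda(X,Y)=0$. Together with its dual, this is the Gorenstein property of \cite{KZ,KR}.
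\end{remark}

\subsection{Construction of the ambient category}

In this subsection and the next, $k$ is a perfect field. Here we fix a locally bounded $d$-truncated DG-category $\Lambda$ over $A$, and we put $P=P(\Lambda)$ and $E=E(\Lambda)$.

The following lemma allows us to prescribe the two top terms of a cellular complex.

\begin{lemma}
\label{lem:attach}
Let $\alpha\colon Q\to P_n$ and $\rho\colon Q\to U$ be maps of projective bimodules. Consider the complex
$$W=\bigl(Q\xrightarrow{(\partial\alpha,\,\rho)}P_{n-1}\oplus U\xrightarrow{(\partial,\,0)}P_{n-2}\to\cdots\to P_0\bigr)$$
and the chain map $W\to P$ given by $\alpha$, the projection, and identities. There is a DG-functor $p\colon\Gamma\to\Lambda$ over $A$ which is bijective on $H_j$ for $j<d$ and which induces $W\to P$ on cellular complexes, up to homotopy equivalence.
\end{lemma}
\begin{proof}
Let $R=T_{kI}(V)\to\Lambda$ be a semi-free model, and write $C(R)=P\oplus G$ with $G$ contractible. Choose a complement $G'$ of the cycles in $G_n$. Then $G'\to G_{n-1}\to\cdots\to G_0$ is contractible. By Eilenberg's swindle, there is a free bimodule $\Phi$ such that
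$$U\oplus\Phi=AV'A\qquad\text{and}\qquad Q\oplus G'\oplus\Phi=AZA$$
are both free. Place $V'$ in degree $d$ and $Z$ in degree $d+1$. For each basis element $z=(q,g,\phi)$ of $Z$, choose
\begin{align*}
r_z&\in R_0V_{d+1}R_0&&\text{with }\delta r_z=(\alpha q,g)\in P_n\oplus G_n,\\
y_z&\in R_0V'R_0&&\text{with }\delta y_z=(\rho q,\phi)\in U\oplus\Phi.
\end{align*}
Let $\Gamma=T_{kI}(V_{\leq d}\oplus V'\oplus Z)$. Its differential is that of $R$ on $V_{\leq d}$, is zero on $V'$, and is given on $Z$ by $\partial z=\partial r_z+y_z$. This is well defined, since $\partial r_z$ involves only $V_{\leq d}$ and both summands are cycles.

The assignments $V'\mapsto0$ and $z\mapsto r_z$ define a DG-functor $\Gamma\to R$. In degrees less than $d$, the two DG-categories have the same elements and the same boundaries. Finally, $C(\Gamma)$ is the direct sum of $W$, the contractible complex $G'\to G_{n-1}\to\cdots\to G_0$, and $\id\colon\Phi\to\Phi$. The map to $C(R)$ restricts on $W$ to the given one.
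\end{proof}

\begin{definition}
A \emph{Frobenius closure} of $E$ is a graded functor $\varphi\colon E\to F$ to a Frobenius category of degree $n$, which is the identity on objects, bijective in degrees $\leq d$, and injective in degree $d+1$.
\end{definition}

\begin{lemma}
\label{lem:closure}
If $\Lambda$ has a non-degenerate trace, then $E$ has a Frobenius closure.
\end{lemma}
\begin{proof}
Choose isomorphisms $\sigma S_a\cong S_{\sigma a}$. Then $\sigma$ acts compatibly on $E^0$ and $E^1$. Extending the traces by zero gives $t\colon E^n\to k$ with $t(xf)=t(\sigma(f)x)$ for $f\in E^0$.

Put $F^i=E^i$ for $i\leq d$ and $F^i=0$ for $i>n$. For $j=0,1$, put $F^{n-j}=\bigoplus_{a,b}DE^j(a,b)$, with the $E^0$-bimodule structure
$$(f\phi g)(y)=\phi\bigl(g\,y\,\sigma^{-1}(f)\bigr).$$
The formulas $\lambda(x)(y)=t(xy)$ and $\lambda'(x)(y)=t(\sigma(y)x)$ define bimodule maps $\lambda,\lambda'\colon E^{n-j}\to F^{n-j}$. For $j=1$ both are injective, by non-degeneracy. Since $F^{n-1}$ is semisimple and pointwise finite, it has a bimodule automorphism $\gamma$ with $\lambda'=\gamma\lambda$.

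Let $\varphi$ be the identity in degrees $\leq d$, and $\lambda$ in degrees $n-1$ and $n$. Define the product of $x,y\in F^{\leq d}$ to be $\varphi(xy)$. For $\phi\in F^{n-1}$ and $y\in F^1$, define $\phi y,y\phi\in F^n$ by
$$(\phi y)(f)=\phi(yf),\qquad(y\phi)(f)=(\gamma\phi)\bigl(f\sigma^{-1}(y)\bigr)\qquad(f\in E^0).$$
All these products are $E^0$-balanced bimodule maps. The map $\varphi$ is multiplicative, because for $x\in E^{n-1}$ we have
$$(\lambda(x)y)(f)=t(xyf),\qquad(y\lambda(x))(f)=t(\sigma(f)yx)=t(yxf).$$
Three elements of positive degree and of total degree at most $n$ all lie in $F^{\leq d}$. Hence associativity of $F$ follows from that of $E$.

Consider the form $\phi\mapsto\sum_a\phi(e_a)$ on $F^n$. Its pairings are perfect by construction if one of the two degrees is $0$ or $1$. In the remaining degrees they are the pairings of $t$, which are perfect by assumption.
\end{proof}

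\begin{proposition}
\label{prop:closure}
For every Frobenius closure $\varphi\colon E\to F$, there is a regular DG-category $\Gamma$ with $\tau^{>-d}\Gamma\simeq\Lambda$ and $E(\Gamma)\cong F$.
\end{proposition}
\begin{proof}
Write $F^{n-1}=\varphi(E^{n-1})\oplus F'$ as $E^0$-bimodules. Choose projective bimodules $Q,U$ with $\overline Q=F^n$ and $\overline U=F'$, and a map $\alpha\colon Q\to P_n$ inducing $\varphi\colon E^n\to F^n$.

We next choose $\rho$. There is an isomorphism
\begin{equation}
\label{eq:rad}
(E^1\ox_{E^0}\overline U)\oplus(\overline U\ox_{E^0}E^1)\xrightarrow{\ \sim\ }\overline{\rad U}.
\end{equation}
To describe it, let $r\colon U\to S_{ac}$ be a map, and let $y$ be the class of $0\to S_b\to M\to S_c\to0$. Lift $r$ along the exact sequence
\begin{equation}
\label{eq:bimod}
0\to S_{ab}\to\Hom_k(S_a,M)\to S_{ac}\to0,
\end{equation}
and send $y\ox r$ to the restriction of the lift to $\rad U$. The second summand is treated in the same way, using the first variable of $\Hom_k$. By additivity it suffices to check bijectivity for $U=Ae_a\ox_ke_bA$. In that case, with $J=\rad A$, it expresses the decomposition
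$$\rad U/\rad^2U=\bigl((J/J^2)e_a\ox_ke_b(A/J)\bigr)\oplus\bigl((A/J)e_a\ox_ke_b(J/J^2)\bigr).$$

For any $\rho\colon Q\to\rad U$, the complex $W$ of Lemma~\ref{lem:attach} has radical differential. Thus the resulting $\Gamma$ satisfies $E(\Gamma)=\overline W=F$ as graded $E^0$-bimodules, and $p^*=\varphi$. Yoneda multiplication by $y$ is, up to a fixed sign, the connecting map of \eqref{eq:bimod}. This map is computed by lifting a cocycle and composing with the differential of $W$. Hence the products of $F'$ with $E^1$ in $E(\Gamma)$ are given, up to a fixed sign on each summand, by \eqref{eq:rad} followed by $\overline\rho\colon\overline{\rad U}\to\overline Q$. Since $\overline\rho$ can be any bimodule map, we can choose $\rho$ so that these products are those of $F$.

Every other product of elements of positive degree either vanishes for degree reasons or is a sum of the above products and of products of two elements in the image of $\varphi=p^*$. Therefore $E(\Gamma)\cong F$ as graded categories, and $\Gamma$ is regular by Proposition~\ref{prop:frobenius}.
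\end{proof}

\begin{theorem}
\label{thm:realization}
The following conditions are equivalent.
\begin{enumerate}
\item $\demfpdg{\Lambda}\simeq\scrT\lquot\scrC$ for some cluster tilting pair $(\scrT,\scrC)$.
\item $\Lambda$ has a non-degenerate trace.
\item $E(\Lambda)$ has a Frobenius closure.
\item $\Lambda$ has an orientation.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (4): Comparing projectives by Fact~\ref{fact:Moc}, we get $\tau^{>-d}\scrC\simeq\add\Lambda$. By Fact~\ref{fact:Tom}, representatives of the indecomposable objects of $\scrC$ form a regular DG-category with truncation $\Lambda$. Apply Proposition~\ref{prop:canonical}.

(4) $\Rightarrow$ (2) holds by definition, and (2) $\Rightarrow$ (3) is Lemma~\ref{lem:closure}.

(3) $\Rightarrow$ (1): Take $\Gamma$ from Proposition~\ref{prop:closure}, and apply Facts~\ref{fact:Tom} and \ref{fact:Moc} to $\scrC=\add\Gamma$.
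\end{proof}

For the classification, we have to realize a prescribed orientation.

\begin{proposition}
\label{prop:surjective}
Every orientation $(\theta,\mu)$ of $\Lambda$ is the canonical orientation of a regular DG-category with truncation $\Lambda$.
\end{proposition}
\begin{proof}
Take a projective cover $Q^\vee\to\theta$ with kernel $K$. Lift a representative $P_n^\vee\to\theta$ of $\mu$ to $\alpha^\vee\colon P_n^\vee\to Q^\vee$. As $\mu$ is a chain map, the image $K'$ of $(\partial\alpha)^\vee\colon P_{n-1}^\vee\to Q^\vee$ lies in $K$. Take a projective cover $U^\vee\to K/K'$ and lift it to $\rho^\vee\colon U^\vee\to K$. All these bimodules are pointwise finite.

Let $p\colon\Gamma\to\Lambda$ and $W$ be given by Lemma~\ref{lem:attach}. Since $K\subset\rad Q^\vee$, the differential of $W$ is radical, so $W=P(\Gamma)$. By construction, $\theta_\Gamma=\theta$ and $p_*[\Gamma]=\mu$. Let $(\sigma,t)$ be the trace of $[\Gamma]$. We show that its pairings \eqref{eq:pairing} are perfect for simple $X$ and $Y$.

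For $2\leq i\leq d$, this follows from Lemma~\ref{lem:compare} and the assumption on $\mu$. By \eqref{eq:top}, the map \eqref{eq:eval} for $\Gamma$ is bijective on all of $\md A$. This settles $i=n$, and also $i=0$ by naturality of the trace.

Next we show that the pairings are non-degenerate in a variable of degree one. Let $y$ be the class of a non-split sequence $0\to\sigma X\to M\to Y\to0$. Dualizing its long exact sequence and using \eqref{eq:eval}, we obtain an exact sequence
$$\Hom_A(M,\sigma X)\to\End_A(\sigma X)\to D\Ext^{n-1}_\Gamma(X,Y).$$
The identity is not in the image of the first map, and the second sends it to $\pm t_X(y\circ-)$. Hence this form is non-zero. For the class $x$ of a non-split sequence $0\to Y\to M\to X\to0$, the exact sequence
$$\Hom_A(\sigma X,\sigma M)\to\End_A(\sigma X)\to D\Ext^{n-1}_\Gamma(Y,\sigma X)$$
shows in the same way that $t_X(-\circ x)\neq0$.

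Since $\sigma$ preserves $\Ext^1_A$, both $i=1$ and $i=n-1$ now follow once we show
\begin{equation}
\label{eq:dim}
\dim\Ext^{n-1}_\Gamma(X,Y)\leq\dim\Ext^1_A(Y,\sigma X)\qquad\text{for all simple }X,Y.
\end{equation}
Put $N=\Hom_k(X,Y)$. The chain map $[\Gamma]\colon W^\vee\to\theta[-n]$ induces
$$\psi\colon\Ext^{n-1}_\Gamma(X,Y)=N\ox_{A^e}(P_{n-1}^\vee\oplus U^\vee)\to N\ox_{A^e}K=\Tor_1^{A^e}(N,\theta).$$
As $\theta$ is invertible, the target is $\Tor_1^A(Y\ox_A\theta,DX)=D\Ext^1_A(Y,\sigma X)$. So it suffices to show that $\psi$ is injective.

Suppose that $\psi(x,r)=0$. Projecting to $N\ox_{A^e}(K/K')\cong N\ox_{A^e}U^\vee$ gives $r=0$. Here $x$ is an element of $N\ox_{A^e}P_{n-1}^\vee=\Ext_\Lambda^{n-1}(X,Y)$. The maps induced by $[\Gamma]$ commute with connecting maps in the bimodule variable. Applying this to $\Hom_k(X,-)$ of an extension $y\in\Ext^1_A(Y,\sigma X)$, we get $t_X(yx)=0$ for all $y$. Since $\mu$ has non-degenerate trace, $x=0$. This proves \eqref{eq:dim}.

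The rows and columns of $E(\Gamma)$ are finite-dimensional in degrees $\leq d$ by Remark~\ref{rem:minimal}, hence in all degrees by the perfect pairings. Thus $E(\Gamma)$ is Frobenius, and $\Gamma$ is regular.
\end{proof}

\subsection{Uniqueness of the ambient category}

\begin{proposition}
\label{prop:injective}
Let $\Gamma_1$ and $\Gamma_2$ be regular DG-categories whose canonically oriented truncations $(\Lambda_i,\theta_i,\mu_i)$ are isomorphic. Then $\Gamma_1$ and $\Gamma_2$ are quasi-equivalent.
\end{proposition}
\begin{proof}
We identify both $H^0\Gamma_i$ with $A$ by the given isomorphism. Since semi-free DG-categories are cofibrant, there are a semi-free $R=T_{kI}(V)$ and quasi-equivalences $q_i\colon R\to\Lambda_i$ over $A$ such that some isomorphism $\kappa\colon\theta_2\to\theta_1$ takes $\mu_2$ to $\mu_1$ in $\HH_n^{\mathrm{lf}}(R,\theta_1)$. We write $p_i^*\colon\HH^n(R,-)\to\HH^n(\Gamma_i,-)$ for the restriction maps.

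\emph{Step 1.} We construct a natural map $u\colon\HH^n(\Gamma_2,N)\to\HH^n(\Gamma_1,N)$, defined for all bimodules $N$ and bijective for finite-dimensional ones, such that $up_2^*=p_1^*$.

Let $a_i\colon P_n(\Gamma_i)\to P_n(R)$ be the degree $n$ parts of the induced chain maps. Lift $\kappa$ to a map between the projective presentations $P_{n-1}(\Gamma_i)^\vee\to P_n(\Gamma_i)^\vee$ of the $\theta_i$, and dualize. We obtain $c\colon P_n(\Gamma_1)\to P_n(\Gamma_2)$ together with a compatible map in degree $n-1$. They induce $u$, which equals $N\ox\kappa$ under \eqref{eq:top}. By projectivity, the equality $\kappa\mu_2=\mu_1$ says that $c^\vee a_2^\vee-a_1^\vee$ is the sum of a map factoring through $P_n(R)^\vee\to P_{n+1}(R)^\vee$ and a map factoring through $P_{n-1}(\Gamma_1)^\vee\to P_n(\Gamma_1)^\vee$. Dually, $a_2c-a_1$ has the form $\partial s+s'\partial$. Hence $up_2^*=p_1^*$.

\emph{Step 2.} We obtain both $\Gamma_i$ from $B:=T_{kI}(V_{\leq d})$ by adjoining generators of degree $d+1$.

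The kernel of the surjection $\Gamma_i\to\Lambda_i$ has no homology in degrees less than $d$. By induction on the degree of generators, $q_i|_B$ lifts to $f_i\colon B\to\Gamma_i$. This functor is bijective on $H_j$ for $j<d$. We may enlarge $V$ by pairs of generators $y,z$ of degrees $d,d+1$, with $\partial z=y$ and $q_i(y)=q_i(z)=0$. The elements $f_i(y)$ can be arbitrary cycles of degree $d$. In this way we make both $H_d(f_i)$ surjective.

Then $f_i$ extends to a semi-free model $R^i\to\Gamma_i$ whose new generators have degree at least $d+1$. The complex $C(R^i)/C(B)$ consists of projectives in degrees $\geq n$. Its cohomology with coefficients in any bimodule vanishes in degrees $>n$, since $P(\Gamma_i)$ has length $n$ and $C(B)$ has length $n-1$. It is therefore homotopy equivalent to a projective bimodule $Q_i$ in degree $n$. Adding further pairs $y,z$ to $R$, $R^1$ and $R^2$, now with $f_i(y)=0$, adds a free summand to $Q_i$. By Eilenberg's swindle we may assume that both $Q_i=AZ_iA$ are free.

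For each basis element $z$ of $Z_i$, choose $r_z\in R^i_{d+1}$ such that $\delta r_z$ represents $z$. Note that $\partial r_z\in B_d$. Let $\Gamma_i'$ be obtained from $B$ by adjoining $Z_i$ in degree $d+1$, with $\partial z=\partial r_z$. The functor $\Gamma_i'\to R^i$, $z\mapsto r_z$, is a homotopy equivalence on cellular complexes. By Lemma~\ref{lem:whitehead}, $\Gamma'_i$ is a model of $\Gamma_i$.

\emph{Step 3.} We compare the attaching maps. Put $\pi=H_d(B)$, and define bimodule maps
$$\alpha_i\colon Q_i\to\pi,\quad z\mapsto[\partial z],\qquad\qquad h\colon\pi\to AV_dA,\quad[b]\mapsto\delta b.$$
The top differential of $C(\Gamma'_i)$ is $h\alpha_i$.

The complex $R/B$ vanishes in degrees $\leq d$. Since $d\geq1$, its terms of degrees $d+1$ and $d+2$ are
$$R_0V_{d+1}R_0\qquad\text{and}\qquad R_0V_{d+2}R_0\oplus R_1V_{d+1}R_0\oplus R_0V_{d+1}R_1.$$
Together with $H_dR=H_{d+1}R=0$, this gives
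$$\pi\cong H_{d+1}(R/B)\cong\Cok\bigl(C_{n+1}(R)\to C_n(R)\bigr).$$
So $\id_\pi$ defines a class $\iota\in\HH^n(R,\pi)$. As $H_dR=0$, the inclusion $B\subset R$ extends to $\Gamma'_i\to R$. Its composition with $q_i$ is the projection $\Gamma_i'\to\Gamma_i\to\Lambda_i$, because $\Lambda_i$ vanishes in degree $d+1$. It follows that $p_i^*\iota=[\alpha_i]$.

Let $g\colon Q_1\to Q_2$ represent $u[\id_{Q_2}]\in\HH^n(\Gamma_1',Q_2)$. By naturality, $u$ is given by composition with $g$. Step 1 yields $[\alpha_2g]=[\alpha_1]$. Thus there is $\beta\colon AV_dA\to\pi$ with
\begin{equation}
\label{eq:attach}
\alpha_2g=(1+\beta h)\alpha_1.
\end{equation}

\emph{Step 4.} We construct a quasi-equivalence $\phi\colon\Gamma'_1\to\Gamma'_2$.

Let $\phi$ be the identity on $V_{<d}$. For a basis element $v$ of $V_d$, put $\phi(v)=v+b_v$, where $b_v\in B_d$ is a cycle representing $\beta(v)$. This defines a DG-endofunctor of $B$. A word of degree $d$ either lies in $B_0V_dB_0$ or involves only $V_{<d}$. Hence $\phi$ acts on $\pi$ by $1+\beta h$.

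For a basis element $z$ of $Z_1$, lift $g(z)$ to $w_z\in B_0Z_2B_0$. By \eqref{eq:attach}, we have $\phi(\partial z)=\partial w_z+\partial b_z$ for some $b_z\in B_{d+1}$. Putting $\phi(z)=w_z+b_z$, we obtain a DG-functor $\phi\colon\Gamma_1'\to\Gamma_2'$. Since $\delta b_z=0$, it induces $g$ on $C_n$, and hence $u$ on $\HH^n$.

Consider the graded functor $\phi^*\colon E(\Gamma_2)\to E(\Gamma_1)$. It is bijective in degree $n$ by Step 1. It is bijective in degrees $\leq d$ by Lemma~\ref{lem:compare}, since $\phi$ induces the identity on the truncations. A non-zero element of $E^{n-1}(\Gamma_2)$ has a non-zero multiple in degree $n$, so $\phi^*$ is injective in degree $n-1$. Finally, both $E^{n-1}(\Gamma_i)(a,b)$ are dual to $E^1(b,\sigma a)$, with the same permutation $\sigma$ because $\theta_1\cong\theta_2$. Thus $\phi^*$ is bijective, and $\phi$ is a quasi-equivalence by Lemma~\ref{lem:whitehead}.
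\end{proof}

\begin{theorem}
\label{thm:classification}
Associate with a cluster tilting pair $(\scrT,\scrC)$ the DG-category $\Lambda$ of indecomposable projectives of $\scrT\lquot\scrC$, with its canonical orientation. This is a bijection from quasi-equivalence classes of pairs with $\calT$ idempotent complete and $\scrC$ locally bounded to isomorphism classes of oriented locally bounded $d$-truncated DG-categories.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:Tom}, these pairs correspond to regular DG-categories $\Gamma$. By Fact~\ref{fact:Moc}, we have $\Lambda\simeq\tau^{>-d}\Gamma$. The map is defined by Proposition~\ref{prop:canonical}, surjective by Proposition~\ref{prop:surjective}, and injective by Proposition~\ref{prop:injective}.
\end{proof}

\subsection{Quotients of generalized cluster categories}

In this subsection, $k$ has characteristic zero and $I$ is finite, so we speak of DG-algebras. For a smooth DG-algebra $\Pi$, put $\Pi^\vee=\RHom_{\Pi^e}(\Pi,\Pi^e)$. A \emph{left $n$-Calabi--Yau structure} \cite{BD} is a negative cyclic class in $\HC_n^-(\Pi)$ whose image in $\HH_n(\Pi)=\Hom_{\calD(\Pi^e)}(\Pi^\vee[n],\Pi)$ is an isomorphism.

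Suppose that $\Pi$ is connective, that $H^0\Pi$ is finite-dimensional, and that $\Pi$ has such a structure. Then the quotient of its generalized cluster DG-category by the canonical cluster tilting object is $\demfpdg{\tau^{>-d}\Pi}$ \cite[Theorem~2.34]{Moc}. We determine the truncations that occur.

\begin{fact}[{\cite{Goo,FT}}]
\label{fact:cyclic}
Let $\Gamma$ be semi-free, and let $R$ be obtained from $\Gamma$ by adjoining generators of degree at least $2$. Put $R_\natural=R/[R,R]$. The relative periodic cyclic homology of $(R,\Gamma)$ vanishes, and the relative cyclic homology is $H_*(R_\natural/\Gamma_\natural)$, with Connes' operator given by the cyclic derivative. Thus $\HC^-_{j+1}(R,\Gamma)\cong H_j(R_\natural/\Gamma_\natural)$, and the natural map
$$c_{j+1}\colon\HC^-_{j+1}(R,\Gamma)\to H_{j+1}\bigl((C(R)/C(\Gamma))\ox_{A^e}A\bigr)$$
is induced by $\delta$.
\end{fact}

\begin{theorem}
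\label{thm:CY}
Let $\Lambda$ be a proper $d$-truncated DG-algebra over $A$. The following conditions are equivalent.
\begin{enumerate}
\item $\Lambda\simeq\tau^{>-d}\Pi$ for a smooth connective DG-algebra $\Pi$ with a left $n$-Calabi--Yau structure.
\item Some $\xi\in\HC_n^-(\Lambda)$ has an image $\mu\in\HH_n(\Lambda,A)$ such that $(A,\mu)$ is an orientation.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be a smooth DG-algebra over $A$, and let $\eta\in\HH_n(\Gamma)$. Tensoring $\eta\colon\Gamma^\vee[n]\to\Gamma$ with $\Hom_k(X,Y)$ over $\Gamma^e$ gives maps $\Ext^i_\Gamma(X,Y)\to D\Ext_\Gamma^{n-i}(Y,X)$, natural in $X,Y\in\pvd\Gamma$. By Yoneda's lemma they are, up to sign, the pairings of the trace of the image of $\eta$ in $\HH_n(\Gamma,A)$. By Nakayama's lemma over $\Gamma^e$, the map $\eta$ is invertible if and only if these pairings are perfect for all simple $X,Y$. Hence (1) $\Rightarrow$ (2) follows as in Proposition~\ref{prop:canonical}.

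(2) $\Rightarrow$ (1): By Proposition~\ref{prop:surjective}, there is a regular semi-free $\Gamma$ with truncation $\Lambda$, with $\theta_\Gamma=A$ and $p_*[\Gamma]=\mu$. It has finite global dimension and finite-dimensional cohomology in each degree, and $k$ is perfect, so it is smooth \cite[\S2.2]{Han}. By the first paragraph, it suffices to lift $[\Gamma]\in\HH_n(\Gamma,A)$ to $\HC_n^-(\Gamma)$.

Extend $\Gamma\to\Lambda$ to a model $R$ of $\Lambda$ by adjoining generators $Z$ of degree at least $d+1$. A cyclic word of degree at most $d+2$ contains at most one letter from $Z$. So $R_\natural/\Gamma_\natural$ starts in degree $d+1$, and its terms of degrees $d+1$ and $d+2$ are
$$\Gamma_0\ox Z_{d+1}\qquad\text{and}\qquad(\Gamma_0\ox Z_{d+2})\oplus(\Gamma_1\ox Z_{d+1}),$$
where the tensor products are over $(kI)^e$. In these degrees, $\delta$ is the surjection onto $A\ox Z$ induced by $\Gamma\to A$. Its kernel in degree $d+1$ is the boundary of $\Gamma_1\ox Z_{d+1}$, which also lies in the kernel. Hence $c_n$ is bijective and $c_{n+1}$ is surjective.

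Now compare the long exact sequences of $(R,\Gamma)$ for $\HC^-_*$ and for $\HH_*(-,A)$. Since $\mu$ comes from $\Gamma$ and $c_n$ is injective, $\xi$ lifts to $\tilde\xi\in\HC_n^-(\Gamma)$. The image of $\tilde\xi$ differs from $[\Gamma]$ by the boundary of a relative class of degree $n+1$. Since $c_{n+1}$ is surjective, we can correct $\tilde\xi$ so that its image is $[\Gamma]$.
\end{proof}

\subsection{Examples}

In the first two examples, $k$ is a perfect field and all differentials are zero.

\begin{example}
Let $\Lambda=k[x]/(x^2)$ with $x\in\Lambda_m$ and $0\leq m<d$. Then $\demfpdg{\Lambda}$ is abelian $d$-truncated with enough projectives and injectives, and $E(\Lambda)=k[u]$ with $u\in E^{m+1}$. If $d+2=r(m+1)$, then $k[u]/(u^{r+1})$ is a Frobenius closure. Otherwise $2\leq m+1\leq d$ and $E^n=0$, so every trace is degenerate. By Theorem~\ref{thm:realization}, $\demfpdg{\Lambda}$ is a cluster tilting quotient if and only if $m+1$ divides $d+2$.
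\end{example}

\begin{example}
\label{ex:quantum}
Let $d\geq2$ and $q\in k^\times$. Put $\Gamma(q)=k\langle x,y\rangle/(xy-qyx)$, where $x$ and $y$ have lower degrees $1$ and $d-1$. By the Koszul resolution, $E(\Gamma(q))$ is a quantum exterior algebra on generators of degrees $2$ and $d$. It is Frobenius of degree $n$, so $\Gamma(q)$ is regular. The truncation
$$\Lambda=k[x,y]/(x^d,xy,y^2)$$
does not depend on $q$. On the other hand, the graded algebras $\Gamma(q)$ and $\Gamma(q')$ are isomorphic only if $q'=q^{\pm1}$. Over an infinite field, infinitely many cluster tilting pairs therefore have the same DG-quotient.

The commutative local ring $\Lambda$ has a two-dimensional socle. Hence $D\Lambda$ has an infinite minimal graded free resolution, and the injective object $D\Lambda[d-1]$ of the quotient has infinite projective dimension. Thus the quotient is not Gorenstein.
\end{example}

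The last example shows that Theorem~\ref{thm:realization} needs an assumption on $k$. The sign argument in it is that of Bergh, Jasso and Thaule \cite{BJT}.

\begin{example}
\label{ex:imperfect}
Let $d$ be even and $p$ an odd prime. Take either $k=\mathbb{Z}$, $A=\mathbb{Z}/(p^2)$ and $f=p$, or an imperfect field $k$ of characteristic $p$, $f=x^p-c$ with $c\notin k^p$, and $A=k[x]/(f^2)$. Put $K=A/(f)$. Every $k$-automorphism of $A$ fixes $f$ and is the identity on $K$. In the second case, this holds because it sends $x$ to some $x+gf$, and hence $f$ to $f+g^pf^p=f$.

The Yoneda algebra of $\Lambda=A$ is $K[u]$, and it maps onto the Frobenius algebra $K[u]/(u^{n+1})$, bijectively in degrees $\leq n$. Nevertheless, $\demfpdg{A}$ is not the quotient of a $k$-linear cluster tilting pair.

Suppose that it is. Then $\calC=\add M$ with $\End_{\calT}(M)=A$. The injectives of $\demfpdg{A}$ are the objects $A^r[d-1]$. By Fact~\ref{fact:Moc}, we get $\calT(M,M[d+1])\cong A^r$ for some $r$, and $\calT(M,M[j])=0$ for $d+2\leq j\leq2d$. Choose a map $M^r\to M[d+1]$ that induces this isomorphism, and let $N$ be its cocone. The long exact sequence gives $\calT(M,N[i])=0$ for $0\leq i\leq d$, so $N=0$. As $M$ is indecomposable, $M[d+1]\cong M$.

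By \cite[Theorem~1]{GKO}, a $(d+1)$-cluster tilting subcategory that is stable under $[d+1]$ is $m$-angulated, where $m=d+3$. Complete $f\colon M\to M$ to an $m$-angle. It gives an exact complex of free $A$-modules. After we remove trivial summands, all its terms are $M$, and its maps are $u_1f,\dots,u_mf$ with units $u_i$. Since $m$ is odd, its rotation has the maps $u_2f,\dots,u_mf,-u_1f$. The pair $(1,u_2u_1^{-1})$ extends to a morphism from the angle to its rotation. Commutativity of the $m$ squares gives $\prod_iu_i=-\prod_iu_i$ in $K$. This is impossible, since $p$ is odd.
\end{example}

\begin{thebibliography}{MNO26}

\bibitem[Ami09]{Ami} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[BB08]{BB} H.-J.~Baues and B.~Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. \textbf{8} (2008).

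\bibitem[BD19]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. \textbf{155} (2019).

\bibitem[BJT16]{BJT} P.~A.~Bergh, G.~Jasso and M.~Thaule, \emph{Higher $n$-angulations from local rings}, J. Lond. Math. Soc. \textbf{93} (2016).

\bibitem[FT85]{FT} B.~Feigin and B.~Tsygan, \emph{Additive $K$-theory and crystalline cohomology}, Funct. Anal. Appl. \textbf{19} (1985).

\bibitem[GKO13]{GKO} C.~Geiss, B.~Keller and S.~Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. \textbf{675} (2013).

\bibitem[Goo85]{Goo} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985).

\bibitem[Guo11]{Guo} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[Han26]{Han} N.~Hanihara, \emph{Truncation of dg categories and connective resolutions}, arXiv:2610.08218.

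\bibitem[Hen77]{Hen} H.~Hendriks, \emph{Obstruction theory in 3-dimensional topology: an extension theorem}, J. Lond. Math. Soc. \textbf{16} (1977).

\bibitem[JM22]{JM} G.~Jasso and F.~Muro, \emph{The derived Auslander--Iyama correspondence}, with an appendix by B.~Keller, arXiv:2208.14413.

\bibitem[KR07]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007).

\bibitem[KZ08]{KZ} S.~Koenig and B.~Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. \textbf{258} (2008).

\bibitem[LZ26]{LZ} B.~Le and B.~Zhu, \emph{Local equivalences between triangulated categories}, arXiv:2612.34023.

\bibitem[MNO26]{MNO} N.~Mochizuki, H.~Nakaoka and Y.~Ogawa, \emph{Extended heart construction (I): The heart of $n$-cotorsion pairs on triangulated categories}, arXiv:2608.03212.

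\bibitem[Moc26]{Moc} N.~Mochizuki, \emph{Extended module categories in higher cluster tilting theory}, arXiv:2605.24607.

\bibitem[Tom26]{Tom} R.~Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem[Tur90]{Tur} V.~Turaev, \emph{Three-dimensional Poincar\'e complexes: homotopy classification and splitting}, Math. USSR-Sb. \textbf{67} (1990).

\bibitem[Wal65]{Wal} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965).

\end{thebibliography}

\end{document}
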